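\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\di}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vspan}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotic holonomy of Spin(7) Nahm transforms\\ without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Whitehead showed that the Nahm transform of a $\Spin(7)$ instanton on an 8-torus, twisted by a high power $k$ of a polarising instanton line bundle, satisfies the instanton equation to second order in $k$, but in general no further.
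    This paper gives a short proof of that theorem.
    In place of a heat kernel parametrix and a Wick calculus, I use one commutator identity for harmonic spinors and the tangent line to the function $1/\lambda$.
    The resulting estimates hold in operator norm, uniformly on the dual torus, with optimal exponents.
    The same identity gives the curvature exactly in an example with asymptotic holonomy $\mathfrak{u}(1)^{\oplus 4}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Nahm transform of a connection on a flat torus is obtained by twisting with every flat line bundle and assembling the Dirac kernels into a bundle with connection over the dual torus.
In dimension 4 it takes irreducible anti-self-dual instantons to anti-self-dual instantons~\cite{BvB,DK}.
Whitehead~\cite{W} studied the corresponding question for $\Spin(7)$ instantons in dimension 8.
He found that the Dirac kernel can occur in either chirality, and was led to an asymptotic version of the transform, which we now recall.

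Let $T^8$ be a flat torus with a constant Cayley form $\Phi$ inducing its metric.
The space $\Lambda^2 = \Lambda^2(\real^8)^*$ splits orthogonally as $\Lambda^2_{21} \oplus \Lambda^2_7$, where $\star(\cdot \wedge \Phi)$ acts by $1$ and $-3$ respectively.
A Hermitian bundle with unitary connection is a \emph{$\Spin(7)$ instanton} if its curvature takes values in $\Lambda^2_{21}$.
Let $\omega$ be a constant K\"ahler form for the same metric and $L$ a line bundle with $F_L = -i\omega$.

Given an instanton $E$ and $k \gg 0$, the Dirac kernels of the flat twists of $E(k) := E \otimes L^{\otimes k}$ form a bundle $\wh{E(k)} \to \wh{T^8}$, with a natural connection of curvature $\wh{F}$.
We take dual orthonormal coordinates $x^a$ on $T^8$ and $t^a$ on $\wh{T^8}$, identify $\di x^a$ with $\di t^a$, and sum over repeated indices $a,b$ unless otherwise indicated.
For $\eta \in \Lambda^2$ put $\eta \ip \wh{F} := \eta^{ab}\wh{F}_{ab}$.
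With $\|\cdot\|_2$ the Frobenius norm, set
\[
    H_\ell := \left\{ \eta \in \Lambda^2 \;\middle|\; \|\eta \ip \wh{F}(t)\|_2 \in O(k^{\frac12 - \ell}) \text{ as $k \to \infty$, for every $t \in \wh{T^8}$} \right\}.
\]
The spaces $H'_\ell := H_\ell^\perp$ increase with $\ell$, and their limit $H'$ is the \emph{asymptotic holonomy}.
Our aim is a simple proof of the main theorem of~\cite{W}.

\begin{theorem}[Whitehead]
    \label{thm:main}
    Suppose that $(T^8, \omega, L)$ is a principally polarised abelian variety and that $L$ is a $\Spin(7)$ instanton.
    Then for every $\Spin(7)$ instanton $E$ on $T^8$,
    \[
        H'_0 \subset \langle \omega \rangle, \qquad H'_1 \subset \Lambda^2_{21}.
    \]
    There are examples with $H' = H'_2 = \mathfrak{u}(1)^{\oplus 4}$, and for these $H'$ is not contained in the space $\Lambda^2_{21}$ of any $\Spin(7)$ structure on $\wh{T^8}$.
\end{theorem}

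The two inclusions come from the following estimates in the operator norm $\|\cdot\|$.
Here and below, $C$ denotes a constant depending only on $\sup |F_E|$.

\begin{theorem}
    \label{thm:op}
    Let $E$ and $L$ be $\Spin(7)$ instantons, with $F_L = -i\omega$ as above.
    For $k \gg 0$, at every point of $\wh{T^8}$,
    \[
        \Big\| \wh{F}_{ab} - \frac{i}{k}\,\omega_{ab} I \Big\| \le \frac{C}{k^2}, \qquad\qquad
        \| \eta \ip \wh{F} \| \le \frac{C|\eta|}{k^3} \quad \text{for $\eta \in \Lambda^2_7$}.
    \]
\end{theorem}

The proof in~\cite{W}, which is the only earlier one known to me, approximates both the projection onto the Dirac kernel and the Green's operator by heat kernel parametrices in the manner of Charbonneau--Stern~\cite{CS}.
It then evaluates the resulting Clifford products with a Wick formula.
Here neither kernel is constructed.
The curvature $\wh{F}$ only involves the Green's operator $G = \Delta\inv$ of the Dirac Laplacian applied to Clifford multiples of harmonic spinors, and these are eigenvectors of $\Delta$ with eigenvalue $2k$ up to a bounded error.
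We may therefore replace $1/\lambda$ by its tangent line at $\lambda = 2k$, at a cost of $O(k^{-3})$.
For an instanton, an affine function of $\Delta$ contributes exactly zero to the $\Lambda^2_7$ part of the curvature.

Several ingredients have precedents.
The spectral gap is due to Borthwick--Uribe~\cite{BU} and Braverman~\cite{B}; we include a direct proof along the lines of Ma--Marinescu~\cite{MM}.
Curvature asymptotics for direct images of high powers of a line bundle were studied by Ma--Zhang~\cite{MZ} and Berndtsson~\cite{Be}.
The closest antecedent of our method is the work of Wan--Zhang~\cite[Lemma~3.1]{WZ}, who expand the resolvent in Berndtsson's curvature formula algebraically and then apply Bergman kernel asymptotics.
Transforms of constant curvature connections have been computed from explicit zero modes, for instance by Hamanaka--Kajiura~\cite{HK}.
The bundle in our example is, up to normalisation, the one proposed in~\cite[\S 6]{W}.

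Sections~\ref{sec:algebra} and~\ref{sec:vanishing} collect the facts about spinors that we need.
Section~\ref{sec:green} contains the key estimate, and Section~\ref{sec:curvature} proves both theorems.
Beyond standard spin geometry and elliptic theory we use only the index theorem, to find the rank of $\wh{E(k)}$.

\section{Algebraic preliminaries}
\label{sec:algebra}

Let $S = S^+ \oplus S^-$ be the complex spinors of $\real^8$.
Clifford multiplication $c_a := c(\di x^a)$ is skew-adjoint and satisfies $c_a c_b + c_b c_a = -2\delta_{ab}$.
For a 2-form $\alpha$, write $c(\alpha) := \frac12 \alpha_{ab} c_a c_b$.
The space $S^+$ is the complexification of a real 8-dimensional representation $S^+_\real$, and $\Spin(7)$ is the stabiliser of a unit spinor $s \in S^+_\real$ (see~\cite[Ch.~IV]{LM}).
Thus
\[
    \Lambda^2_{21} = \{ \alpha \in \Lambda^2 \mid c(\alpha) s = 0 \}.
\]
Let $s^\perp$ be the orthogonal complement of $s$ in $S^+$.

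\begin{lemma}
    \label{lem:alg}
    Let $\omega \in \Lambda^2_{21}$ be the 2-form of an orthogonal complex structure.
    \begin{enumerate}
        \item[(a)] If $\alpha \in \Lambda^2_{21}$, then $c(\alpha) S^+ \subset s^\perp$.
        \item[(b)] If $\eta \in \Lambda^2_7$ and $u, v \in s^\perp$, then $\langle c(\eta) u, v \rangle = 0$.
        \item[(c)] The eigenvalues of $i c(\omega)$ on $S^-$ are $\pm 2$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Part (a) holds because $c(\alpha)$ is skew-adjoint and kills $s$.

    Since $\so(8)$ is simple, the equivariant map $c \colon \Lambda^2 \to \so(S^+_\real)$ is an isomorphism and preserves inner products up to scale.
    It takes $\Lambda^2_{21}$ onto the skew matrices supported in the $s^\perp \times s^\perp$ block.
    Hence it takes $\Lambda^2_7$ to matrices in which that block is zero, which is (b).

    For (c), choose orthonormal coordinates with $\omega = \sum_{j=1}^4 \di x^{2j-1} \wedge \di x^{2j}$.
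    Then $i c(\omega)$ is the sum of the four commuting involutions $i c_{2j-1} c_{2j}$.
    Their product $c_1 \cdots c_8$ acts on $S^+$ and $S^-$ by opposite signs.
    Four signs with product $+1$ have sum $0$ or $\pm 4$, and four signs with product $-1$ have sum $\pm 2$.
    As $c(\omega) s = 0$, the first case is that of $S^+$.
\end{proof}

\section{Vanishing theorems}
\label{sec:vanishing}

From now on $E$ and $L$ are as in Theorem~\ref{thm:op}.
The flat twist of $E(k)$ labelled by $t$ has connection $\nabla_a = \nabla_a^{E(k)} + i t^a$.
Its curvature
\[
    F_{ab} := [\nabla_a, \nabla_b] = -ik\omega_{ab} + (F_E)_{ab}
\]
is independent of $t$ and takes values in $\Lambda^2_{21}$.
The Dirac operator $D = c_a \nabla_a$ has components $D^\pm \colon \Gamma(S^\pm \otimes E(k)) \to \Gamma(S^\mp \otimes E(k))$ and satisfies the Lichnerowicz formula
\begin{equation}
    \label{eq:lich}
    D^2 = \nabla^* \nabla + c(F).
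\end{equation}
Write $\Delta := D^+ D^-$ for the restriction of $D^2$ to negative spinors.

\begin{lemma}
    \label{lem:van}
    For $k \gg 0$ and all $t$, we have $\Delta \ge k$, and every $\psi \in \ker D^+$ takes values in $s^\perp \otimes E(k)$.
\end{lemma}
\begin{proof}
    In the coordinates used for Lemma~\ref{lem:alg}(c),
    \[
        0 \le \sum_{j=1}^4 (\nabla_{2j-1} + i\nabla_{2j})^* (\nabla_{2j-1} + i\nabla_{2j}) = \nabla^*\nabla - i\sum_{j=1}^4 F_{2j-1,2j},
    \]
    so $\nabla^*\nabla \ge 4k - C$.
    On $S^-$, Lemma~\ref{lem:alg}(c) gives $c(F) \ge -2k - C$.
    Hence $\Delta \ge 2k - C \ge k$ for large $k$.

    Let $\psi \in \ker D^+$, and let $f \in \Gamma(E(k))$ be its component along the parallel spinor $s$.
    By Equation~\eqref{eq:lich} and Lemma~\ref{lem:alg}(a), the component of $D^2\psi = 0$ along $s$ reads $\nabla^*\nabla f = 0$.
    Since $\nabla^*\nabla \ge 4k - C > 0$, we conclude that $f = 0$.
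\end{proof}

In particular $\ker D^- = 0$, and the Green's operator $G := \Delta\inv$ exists with $\|G\| \le 1/k$.
The spaces $\wh{E(k)}_t := \ker D^+$ consequently form a smooth bundle.
By the Atiyah--Singer index theorem,
\begin{equation}
    \label{eq:rank}
    \rk \wh{E(k)} = \left| \int_{T^8} \ch(E)\, e^{k\omega/2\pi} \right| \in O(k^4).
\end{equation}

\section{Estimates for the Green's operator}
\label{sec:green}

Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker D^+$, and define
\[
    \Psi_a \colon \ker D^+ \to L^2(S^- \otimes E(k)), \qquad \Psi_a \psi := c_a \psi.
\]
We have $\|\Psi_a\| \le 1$ and $\Psi_a^* = -\Pi c_a$.
The image of $\Psi_a$ is a finite-dimensional space of smooth sections, so no questions of domain arise below.

\begin{lemma}
    \label{lem:key}
    On $\ker D^+$,
    \begin{equation}
        \label{eq:key}
        D\Psi_a = -2\nabla_a, \qquad \Delta \Psi_a = 2F_{ab}\Psi_b.
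    \end{equation}
    Moreover, the operators $R_a := (\Delta - 2k)\Psi_a$ satisfy $\|R_a\| \le C$.
\end{lemma}
\begin{proof}
    Let $D\psi = 0$.
    The Clifford relations give $Dc_a + c_a D = -2\nabla_a$, so $Dc_a\psi = -2\nabla_a\psi$.
    Applying $D$ once more,
    \[
        \Delta c_a \psi = -2[D, \nabla_a]\psi = -2c_b F_{ba}\psi = 2F_{ab}c_b\psi.
    \]

    Now regard $v := (c_1\psi, \ldots, c_8\psi)$ as a column vector, on which 2-forms act as $8 \times 8$ matrices.
    With $K := -i\omega$, the last equation says
    \[
        (\Delta - 2kK)v = 2F_E\, v.
    \]
    The constant matrix $K$ is Hermitian, squares to $I$, and commutes with $\Delta$.
    Split $v = v_+ + v_-$ orthogonally, with $Kv_\pm = \pm v_\pm$.
    Since $\Delta \ge 0$, we have $\|(\Delta - 2k)v_-\| \le \|(\Delta + 2k)v_-\|$.
    Therefore
    \[
        \|(\Delta - 2k)v\|^2 \le \|(\Delta - 2k)v_+\|^2 + \|(\Delta + 2k)v_-\|^2 = 4\|F_E\, v\|^2 \le C\|\psi\|^2. \qedhere
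    \]
\end{proof}

To apply the lemma we use two identities, both checked by multiplying out:
\begin{align}
    \label{eq:first} 4k^2 G &= \Delta - (I + 2kG)(\Delta - 2k), \\
    \label{eq:second} 4k^2 G &= 4kI - \Delta + (\Delta - 2k)\,G\,(\Delta - 2k).
\end{align}
The second is the tangent line approximation to $1/\lambda$ at $\lambda = 2k$, with its exact remainder.
Placing them between $\Psi_a^*$ and $\Psi_b$, and using $\|G\| \le 1/k$, we obtain
\begin{align}
    \label{eq:est1} \big\|\Psi_a^* (4k^2 G - \Delta) \Psi_b\big\| &= \big\|\Psi_a^*(I + 2kG)R_b\big\| \le C, \\
    \label{eq:est2} \big\|\Psi_a^* (4k^2 G - 4kI + \Delta) \Psi_b\big\| &= \big\|R_a^* G R_b\big\| \le C/k.
\end{align}

\section{Asymptotic curvature and holonomy}
\label{sec:curvature}

For an operator $B$ on negative spinor fields, define a 2-form $\Theta(B)$ with values in $\End(\ker D^+)$ by
\[
    \Theta(B)_{ab} := \Psi_a^* B \Psi_b - \Psi_b^* B \Psi_a.
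\]
It depends linearly on $B$.
The connection on $\wh{E(k)}$ is $\Pi \circ \di$, and the first identity below is the usual formula for its curvature (cf.~\cite{BvB} and~\cite[\S 6]{W}).

\begin{lemma}
    \label{lem:theta}
    For $k \gg 0$,
    \[
        \Theta(G) = \wh{F}, \qquad \Theta(\Delta) = -4\Pi F \Pi, \qquad \eta \ip \Theta(I) = -4\Pi c(\eta) \Pi.
    \]
    If $\eta \in \Lambda^2_7$, then $\eta \ip \Theta(\Delta) = \eta \ip \Theta(I) = 0$.
\end{lemma}
\begin{proof}
    Write $\partial_a = \partial/\partial t^a$, so that $\wh{F}_{ab} = \Pi[\partial_a\Pi, \partial_b\Pi]\Pi$.
    Differentiating $\Pi^2 = \Pi$ and $D^+\Pi = 0$, and using $I - \Pi = D^- G D^+$, we find
    \[
        (\partial_a\Pi)\Pi = (I - \Pi)\partial_a\Pi = -iD^- G c_a \Pi.
    \]
    Hence $\Pi(\partial_a\Pi)(\partial_b\Pi)\Pi = \Psi_a^* G \Delta G \Psi_b = \Psi_a^* G \Psi_b$, which gives the first identity.
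    By Equation~\eqref{eq:key},
    \[
        \Psi_a^*\Delta\Psi_b = (D\Psi_a)^*(D\Psi_b) = -4\Pi\nabla_a\nabla_b\Pi,
    \]
    which gives the second.
    The third follows from $\Psi_a^*\Psi_b = -\Pi c_a c_b \Pi$.

    Let $\eta \in \Lambda^2_7$.
    Then $\eta \ip F = 0$, because $F$ takes values in $\Lambda^2_{21}$.
    Also $\Pi c(\eta)\Pi = 0$ by Lemma~\ref{lem:alg}(b), because harmonic spinors take values in $s^\perp \otimes E(k)$ by Lemma~\ref{lem:van}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
    By Equation~\eqref{eq:est1} and Lemma~\ref{lem:theta}, in operator norm,
    \[
        4k^2\wh{F} = \Theta(\Delta) + O(1) = -4\Pi F\Pi + O(1) = 4ik\,\omega\, I + O(1).
    \]
    For $\eta \in \Lambda^2_7$, Equation~\eqref{eq:est2} and Lemma~\ref{lem:theta} give
    \[
        4k^2\, \eta \ip \wh{F} = 4k\, \eta \ip \Theta(I) - \eta \ip \Theta(\Delta) + O(|\eta|/k) = O(|\eta|/k).
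    \]
    The implied constants depend only on $\sup|F_E|$.
\end{proof}

\begin{proof}[Proof of the inclusions in Theorem~\ref{thm:main}]
    By Equation~\eqref{eq:rank}, the Frobenius norm on $\End \wh{E(k)}_t$ is at most $O(k^2)$ times the operator norm.
    Theorem~\ref{thm:op} therefore gives $\|\eta \ip \wh{F}\|_2 \in O(1)$ for $\eta \perp \omega$, and $\|\eta \ip \wh{F}\|_2 \in O(k\inv)$ for $\eta \in \Lambda^2_7$.
    Thus $\omega^\perp \subset H_0$ and $\Lambda^2_7 \subset H_1$.
    Taking orthogonal complements gives $H'_0 \subset \langle\omega\rangle$ and $H'_1 \subset \Lambda^2_{21}$.
\end{proof}

It remains to give the example.
Let $T^8 = \real^8/\sqrt{2\pi}\,\inte^8$ be the product of four square elliptic curves of area $2\pi$, with coordinates $z^j = x^{2j-1} + ix^{2j}$ and area forms $\omega_j = \di x^{2j-1} \wedge \di x^{2j}$.
For $m \in \inte^4$, let $L_m$ be the exterior tensor product of constant curvature line bundles of degrees $m_1, \ldots, m_4$, so that its curvature is $-i\sum_j m_j\omega_j$.
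Then $L := L_{(1,1,1,1)}$ is a principal polarisation, with $\omega = \sum_j \omega_j$.
We use the same Cayley form as~\cite{W}, written as
\[
    \Phi = -\tfrac12 \sigma \wedge \sigma + \mathrm{Re}(\di z^1 \wedge \di\bar z^2 \wedge \di\bar z^3 \wedge \di z^4), \qquad \sigma := \omega_1 - \omega_2 - \omega_3 + \omega_4.
\]
The second summand has zero wedge product with each $\omega_j$, and for $\alpha = \sum_j m_j\omega_j$ the first gives
\[
    \star(\alpha \wedge \Phi) = \alpha - (m_1 - m_2 - m_3 + m_4)\,\sigma.
\]
So $\sigma \in \Lambda^2_7$, and $L_m$ is an instanton exactly when $m_1 + m_4 = m_2 + m_3$.
In particular $L$ is an instanton.

\begin{lemma}
    \label{lem:line}
    Let $E = L_m$ be an instanton.
    For $k \gg 0$, the bundle $\wh{E(k)}$ has rank $\prod_j (k + m_j)$ and curvature
    \[
        \wh{F} = i\sum_{j=1}^4 \frac{\omega_j}{k + m_j}\, I.
    \]
\end{lemma}
\begin{proof}
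    The rank is given by Equation~\eqref{eq:rank}.
    Put $\lambda_{2j-1} = \lambda_{2j} = k + m_j > 0$; no sums over $a, b$ are taken in this proof.
    The matrix $F$ is constant, with square $\mathrm{diag}(\lambda_1^2, \ldots, \lambda_8^2)$, so applying Equation~\eqref{eq:key} twice gives $\Delta^2\Psi_a = 4\lambda_a^2\Psi_a$.
    As $\Delta + 2\lambda_a$ is injective, $\Delta\Psi_a = 2\lambda_a\Psi_a$.
    Hence
    \[
        \Psi_a^* G \Psi_b = (G\Psi_a)^*\Delta(G\Psi_b) = \frac{\Psi_a^*\Delta\Psi_b}{4\lambda_a\lambda_b},
    \]
    and Lemma~\ref{lem:theta} yields $\wh{F}_{ab} = -F_{ab}/(\lambda_a\lambda_b)$, as claimed.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:main}.

\begin{example}
    \label{ex:cartan}
    For the instanton $E = L_{(1,0,0,-1)} \oplus L_{(0,1,-1,0)}$,
    \[
        H' = H'_2 = \mathfrak{t} := \vspan\{\omega_1, \omega_2, \omega_3, \omega_4\} = \mathfrak{u}(1)^{\oplus 4}.
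    \]
    No $\Spin(7)$ structure on $\wh{T^8}$ has $\mathfrak{t} \subset \Lambda^2_{21}$.
\end{example}
\begin{proof}
    The transform of $E(k)$ is the direct sum of the transforms of its two summands, and each of these has rank $k^4 - k^2$.
    For $\eta \in \Lambda^2$ put $\eta_j := \eta^{2j-1,2j}$.
    By Lemma~\ref{lem:line}, $\eta \ip \wh{F}$ acts on the two summands by the scalars $2ip$ and $2iq$, where
    \begin{align*}
        p &= \frac{\eta_1}{k+1} + \frac{\eta_2 + \eta_3}{k} + \frac{\eta_4}{k-1} = \frac{\sum_j \eta_j}{k} - \frac{\eta_1 - \eta_4}{k^2} + \frac{\eta_1 + \eta_4}{k^3} + O(k^{-4}), \\
        q &= \frac{\eta_2}{k+1} + \frac{\eta_1 + \eta_4}{k} + \frac{\eta_3}{k-1} = \frac{\sum_j \eta_j}{k} - \frac{\eta_2 - \eta_3}{k^2} + \frac{\eta_2 + \eta_3}{k^3} + O(k^{-4}).
    \end{align*}
    Thus $\|\eta \ip \wh{F}\|_2^2 = 4(k^4 - k^2)(p^2 + q^2)$.
    If $\eta \in H_2$, then $p, q \in O(k^{-7/2})$, so all the displayed coefficients vanish.
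    This forces $\eta_1 = \eta_2 = \eta_3 = \eta_4 = 0$, that is, $\eta \perp \mathfrak{t}$.
    Conversely, if $\eta \perp \mathfrak{t}$, then $\eta \ip \wh{F} = 0$ and $\eta$ lies in every $H_\ell$.
    Hence $H'_\ell = \mathfrak{t}$ for all $\ell \ge 2$.

    As skew matrices, the $\omega_j$ span a Cartan subalgebra $\mathfrak{u}(1)^{\oplus 4}$ of $\so(8)$, which cannot lie in a copy of the rank 3 algebra $\so(7)$.
    One can also argue without reference to the metric.
    For any Cayley form $\Phi'$, a non-zero $\alpha$ in the corresponding $\Lambda^2_{21}$ satisfies $\alpha \wedge \alpha \wedge \Phi' = \alpha \wedge \star'\alpha \neq 0$, where $\star'$ is the Hodge star of $\Phi'$.
    But $\omega_1 \wedge \omega_1 = 0$.
\end{proof}

\begin{remark}
    Neither exponent in Theorem~\ref{thm:op} can be improved.
    In Example~\ref{ex:cartan}, the form $\eta = \omega_1 - \omega_4$ is orthogonal to $\omega$ and has $p \sim -2k^{-2}$, while $\eta = \sigma \in \Lambda^2_7$ has $p \sim 2k^{-3}$.
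\end{remark}

\end{document}
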